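\documentclass[11pt]{amsart}

\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lesssim}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\sgrad}{\slashed{\nabla}}
\newcommand{\slap}{\slashed{\Delta}}
\newcommand{\sD}{\slashed{\D}}
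\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\En}{\mathrm{S}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Proj}{\mathcal{P}}

\title[A short proof of conformal scattering on de Sitter space]{A short proof of conformal scattering for the Maxwell-scalar field system on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Taujanskas's small data energy estimates, scattering theorem and decay rates for the conformally invariant Maxwell-scalar field system on de Sitter space. When the gauge covariant time derivative of the scalar field is taken as an unknown, the equations in strong Coulomb gauge become a linear isometric flow perturbed by a polynomial which loses no derivatives. For each $m\geq 2$ a single contraction then gives existence, uniqueness and the two-sided $H^m$ estimates, and shows in addition that the wave and scattering operators are bi-Lipschitz. The equations are never commuted, and the gauge is never changed.
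\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Penrose's conformal compactification \cite{Pen65} turns the asymptotics of a massless field into boundary values at null infinity, $\scri$. That these boundary values can serve as scattering data was recognized by Friedlander \cite{Fri80}. The idea was carried over to nonlinear waves by Baez, Segal and Zhou \cite{BSZ90} and to a large class of curved spacetimes by Mason and Nicolas \cite{MN04}. In de Sitter space it takes a particularly simple form. The compactification is a finite slab of the Einstein cylinder $\mathbb{R}\times\Sph$, bounded by two Cauchy surfaces, and so scattering is a Cauchy problem on a time interval of length $\pi$.

Gauge fields on the cylinder were studied in the early 1980s by Choquet-Bruhat and her collaborators \cite{CC81,Cho82,CPS83}. For the Maxwell-scalar field system on de Sitter space, Taujanskas \cite{Tau18} proved two-sided small data estimates of every order, and derived from them scattering operators and decay rates. His solutions come from Choquet-Bruhat's existence theorem in Lorenz gauge, and are then transformed to a completely fixed Coulomb gauge. The estimates are obtained by commuting derivatives through the equations, bounding the resulting error terms and the time derivative of the electric potential, and applying a nonlinear Gr\"onwall inequality inside an induction on the order. Later work has enlarged the class of data by deeper methods. Large data are treated in \cite{Tau19} by means of lightcone estimates. Nicolas and Taujanskas \cite{NT25} reach finite energy data in Lorenz gauge, with some loss of regularity, using null form estimates and the theorem of Selberg and Tesfahun \cite{ST10}.

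Our purpose is to show that the theorems of \cite{Tau18} need nothing beyond Sobolev multiplication, the spectral theorem on $\Sph$ and the contraction principle. The method has clear antecedents. Solving a semilinear equation by contraction around a linear group goes back to Segal \cite{Seg63}, and was applied to gauge fields in temporal gauge in \cite{Seg79,GV81,EM82}. Closest to our argument is that of Eardley and Moncrief \cite{EM82} on Minkowski space. They use the momentum of the scalar field as an unknown, replace the longitudinal electric field by the solution of the Gauss constraint, and check afterwards that the constraint propagates. The splitting of Maxwell's equations in Coulomb gauge is also classical; see \cite{KM94}. What we add is the observation that these devices, used directly in the gauge of \cite{Tau18}, make the existence proof deliver the estimates and the scattering theory as well.

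Section \ref{sec:results} summarizes the results. Sections \ref{sec:conventions} and \ref{sec:system} fix the notation and the geometry, and Section \ref{sec:main} gives the precise statements. The core of the paper is Section \ref{sec:gauge}, where the equations are rewritten, and Section \ref{sec:wp}, where they are solved. Section \ref{sec:energies} is needed only for the first order estimate. The main theorems are deduced in Sections \ref{sec:proof1}--\ref{sec:proof3}, and the appendix collects the standard facts about $\Sph$ that we use.

\section{Results}\label{sec:results}

In outline, the statements to be proved are the following.

\begin{theorem}
For each $m\geq1$, a solution which is small in $H^m\oplus H^{m-1}$ on one slice of compactified de Sitter space has comparable norm on every other slice, including $\scri^\pm$.
\end{theorem}

\begin{theorem}
For each $m\geq2$, small $H^m\oplus H^{m-1}$ data at $\tau=0$, on $\scri^-$ and on $\scri^+$ determine one another through bounded invertible wave and scattering operators.
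\end{theorem}

\begin{corollary}
Small $H^2\oplus H^1$ solutions decay exponentially in proper time.
\end{corollary}

As in \cite{Tau18}, the estimate for $m=1$ is an a priori consequence of energy conservation, and solutions are constructed for $m\geq2$. We also find that the operators are bi-Lipschitz and have relatively open ranges. Continuity and openness were left undecided in \cite{Tau18}.

The simplification comes from the choice of unknown. In terms of $(\phi,\dot\phi)$, the scalar equation contains $\dot A_0$, and $A_0$ solves an elliptic equation whose coefficients depend on $\phi$. Estimating $\dot A_0$ therefore involves $\ddot\phi$, which involves $\dot A_0$ again. In terms of $\phi$ and
\[ \psi=\D_0\phi=\dot\phi+iA_0\phi, \]
the derivative $\dot A_0$ is absent from the scalar equation, and the elliptic equation is $\slap A_0=\Im(\bar\phi\psi)$. Thus $A_0$ is an explicit quadratic function of the unknowns, and the whole nonlinearity is a polynomial on the space of data.

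\section{Conventions}\label{sec:conventions}

The signature is $(+,-,-,-)$, and $\mathfrak{s}_n$ is the round metric on $\mathbb{S}^n$. On $\Sph$ we write $\sgrad$ for the Levi-Civita connection and $\slap=\sgrad^\mu\sgrad_\mu$. A dot denotes $\partial_\tau$, and a $1$-form on $\mathbb{R}\times\Sph$ is split as $A=A_0\,\d\tau+\bA$. Norms and unmarked integrals are taken over $\Sph$, and $\langle f,g\rangle=\Re\int\bar f\cdot g$. We put
\[ \Lambda=(1-\slap)^{1/2}\ \text{ on functions},\qquad \Lambda=(2-\slap)^{1/2}\ \text{ on $1$-forms}, \]
and use $\|f\|_{H^k}=\|\Lambda^kf\|_{L^2}$, which is equivalent to the usual Sobolev norm. The operator $G$ is the inverse of $\slap$ on functions of mean zero, extended by zero on constants, and
\[ \Proj=1-\sgrad\, G\,\sgrad\cdot \]
is the projection onto divergence free $1$-forms (Appendix \ref{app:hodge}).

By a \emph{bounded polynomial} between Banach spaces we mean a finite sum of maps $U\mapsto M(U,\dots,U)$ with $M$ bounded and real-multilinear. Such a map is Lipschitz on bounded sets. Constants in $\la$ and $\simeq$ depend only on $m$, except in the decay rates, where they may also depend on the Hubble constant and on any indicated parameter.

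\section{The Maxwell-Scalar Field System on de Sitter Space}\label{sec:system}

\subsection{Conformal Compactification}

For a complex scalar field $\phi$ and a real $1$-form $A$, let $\D_a=\nabla_a+iA_a$ and $F_{ab}=\nabla_aA_b-\nabla_bA_a$. The system is
\begin{equation}\label{system}
\nabla^bF_{ab}=\Im(\bar\phi\,\D_a\phi),\qquad \D^a\D_a\phi+\tfrac16R\phi=0 .
\end{equation}
De Sitter space with Hubble constant $H>0$ is $\mathbb{R}\times\Sph$ with the metric
\[ \tilde g=\d\eta^2-H^{-2}\cosh^2(H\eta)\,\mathfrak{s}_3, \]
whose scalar curvature is $12H^2$. Define $\tau$ and $\Omega$ by
\begin{equation}\label{Omega}
\tan\tau=\sinh(H\eta),\qquad \Omega=H\cos\tau=\frac{H}{\cosh(H\eta)},\qquad\text{so that}\quad \d\tau=\Omega\,\d\eta .
\end{equation}
Then $\Omega^2\tilde g=\d\tau^2-\mathfrak{s}_3$ is the metric of the Einstein cylinder, for which $R=6$. The compactified spacetime is $I\times\Sph$, where $I=[-\pi/2,\pi/2]$. We write $\scri^\pm=\{\tau=\pm\pi/2\}$ and $\Sigma=\{\tau=0\}$. By the classical conformal invariance of \eqref{system}, a pair $(\phi,A)$ is a solution on the cylinder for $|\tau|<\pi/2$ exactly when the physical fields
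\[ \tilde\phi=\Omega\phi,\qquad \tilde A=A \]
are a solution on de Sitter space.

\subsection{Static Coordinates}

Write $\mathfrak{s}_3=\d\zeta^2+\sin^2\zeta\,\mathfrak{s}_2$. The static patch of an observer at $\zeta=0$ is the region $|\sin\tau|<\cos\zeta$, with coordinates $r=\Omega^{-1}\sin\zeta\in[0,1/H)$ and $\tanh(Ht)=\sin\tau/\cos\zeta$. With $F=F(r)=1-H^2r^2$, the metric there is $\tilde g=F\,\d t^2-F^{-1}\d r^2-r^2\mathfrak{s}_2$, and
\begin{equation}\label{static}
\tan\tau=\sqrt F\sinh(Ht),\qquad \tan\zeta=\frac{Hr}{\sqrt F\cosh(Ht)} .
\end{equation}

\section{Main Theorems}\label{sec:main}

The data on a slice of constant $\tau$ are $u=(\phi,\bA,\dot\phi,\dot\bA,A_0)$. They are measured by
\begin{align*}
\En_m[\phi,\bA]&=\|\phi\|_{H^m}^2+\|\bA\|_{H^m}^2+\|\dot\phi\|_{H^{m-1}}^2+\|\dot\bA\|_{H^{m-1}}^2,\\
\En_m[\phi,A]&=\En_m[\phi,\bA]+\|A_0\|_{H^m}^2=\|u\|_{\En_m}^2 .
\end{align*}
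We use the \emph{strong Coulomb gauge} of \cite{Tau18}, in which $\sgrad\cdot\bA=0$ and $\int A_0=0$ at all times.

\begin{definition}\label{def:adm}
Data $u$ are \emph{admissible} if $\sgrad\cdot\bA=\sgrad\cdot\dot\bA=0$, $\int A_0=0$, and
\begin{equation}\label{constraint}
-\slap A_0+|\phi|^2A_0=-\Im(\bar\phi\dot\phi).
\end{equation}
The admissible data with $\|u\|_{\En_m}<\infty$ form a set $\Adm_m$, the same for every slice, and $\Adm_{m,\epsilon}$ is its subset $\|u\|_{\En_m}<\epsilon$. An \emph{$H^m$ solution} on a time interval is a distributional solution of \eqref{system} on the cylinder, in strong Coulomb gauge, for which $\tau\mapsto u(\tau)$ is continuous in the norm $\|\cdot\|_{\En_m}$.
\end{definition}

Equation \eqref{constraint} is the time component of Maxwell's equations, so the data of an $H^m$ solution are admissible on each slice. With $\sD=\sgrad+i\bA$, their \emph{geometric energy} is
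\begin{equation}\label{energy}
\mathcal{E}=\tfrac12\left(\|\D_0\phi\|_{L^2}^2+\|\sD\phi\|_{L^2}^2+\|\phi\|_{L^2}^2+\|\dot\bA\|_{L^2}^2+\|\Lambda\bA\|_{L^2}^2+\|\sgrad A_0\|_{L^2}^2\right).
\end{equation}
The last three terms are the usual electromagnetic energy, written in Coulomb gauge.

\begin{theorem}[Energy Estimates]\label{thm:estimates}
For each $m\geq1$ there is an $\epsilon>0$ with the following property. Let admissible data with $\En_m[\phi,A]$ finite and $\En_m[\phi,\bA]<\epsilon^2$ be given at a time $\sigma\in I$.
\begin{enumerate}[(i)]
\item If $m\geq2$, the data have a unique development as an $H^m$ solution on $I$, and
\begin{equation}\label{mainestimate}
\En_m[\phi,A](\tau)\simeq\En_m[\phi,A](\sigma)
\end{equation}
for all $\tau\in I$. In particular $\En_m[\phi,A](\scri^-)\simeq\En_m[\phi,A](\scri^+)$.
\item If $m=1$, then \eqref{mainestimate} holds on the whole interval of existence of any $H^1$ solution with these data which conserves $\mathcal{E}$. Every $H^2$ solution conserves $\mathcal{E}$, whatever its size.
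\end{enumerate}
\end{theorem}

\begin{theorem}[Scattering]\label{thm:scattering}
For each $m\geq2$ there are $\epsilon_0,\epsilon_1,\delta>0$ and relatively open sets $\mathscr{D}^\pm_m\subset\Adm_m$, with $\Adm_{m,\delta}\subset\mathscr{D}^\pm_m\subset\Adm_{m,\epsilon_1}$, such that:
\begin{enumerate}[(i)]
\item evolution from $\Sigma$ to $\scri^\pm$ defines bijections $\mathfrak{T}^\pm_m:\Adm_{m,\epsilon_0}\to\mathscr{D}^\pm_m$, the wave operators;
\item evolution from $\scri^-$ to $\scri^+$ defines a bijection $\mathscr{S}_m=\mathfrak{T}^+_m\circ(\mathfrak{T}^-_m)^{-1}:\mathscr{D}^-_m\to\mathscr{D}^+_m$, the scattering operator.
\end{enumerate}
These maps and their inverses fix $0$ and are Lipschitz for $\|\cdot\|_{\En_m}$. In particular they are bounded: each of them changes $\|u\|_{\En_m}$ by at most a constant factor.
\end{theorem}

For the physical fields, $\En_m[\tilde\phi,\tilde\bA]$ is defined at $\eta=0$ as above, with $\partial_\eta$ in place of $\partial_\tau$.

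\begin{theorem}[Decay Rates]\label{thm:decay}
If the data are admissible and $\En_2[\tilde\phi,\tilde\bA]$ is small enough at $\eta=0$, then
\[ |\tilde\phi|+|\tilde A_\eta|\la\e^{-H|\eta|},\qquad |\tilde\bA|_{\mathfrak{s}_3}\la1 . \]
In the static patch, for fixed $r$ and $|t|\to\infty$,
\[ |\tilde\phi|+|\tilde A_t|+|\tilde A_r|+r^{-1}|\tilde A|_{\mathfrak{s}_2}\la_r\e^{-H|t|} . \]
If $\En_3[\tilde\phi,\tilde\bA]$ is small enough at $\eta=0$, there is a constant $c$ such that
\[ \tilde\phi=c\,\tilde\Phi_1+\mathcal{O}_r(\e^{-2Ht})\quad\text{as }t\to+\infty, \]
where $\tilde\Phi_1=F^{-1/2}\e^{-Ht}$ solves the uncharged conformal wave equation $(\tilde\Box+2H^2)\tilde\Phi_1=0$.
\end{theorem}

\section{Field Equations and Gauge Fixing}\label{sec:gauge}

Introduce
\[ \psi=\dot\phi+iA_0\phi,\qquad \rho=\Im(\bar\phi\psi),\qquad \bJ=\Im(\bar\phi\,\sD\phi)=\Im(\bar\phi\,\sgrad\phi)+|\phi|^2\bA . \]
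When $\sgrad\cdot\bA=0$, the scalar equation and the space and time components of Maxwell's equations are, respectively,
\begin{align}
\dot\psi+iA_0\psi&=\sD^2\phi-\phi=-\Lambda^2\phi+2i\bA\cdot\sgrad\phi-|\bA|^2\phi,\label{scalar}\\
\ddot\bA+\Lambda^2\bA&=-\bJ+\sgrad\dot A_0,\label{ampere}\\
\slap A_0&=\rho.\label{gauss}
\end{align}

\subsection{The Unknowns}

Let $X_m$ be the Hilbert space of
\[ U=(\phi,\bA,\psi,\bB)\in H^m\times H^m\times H^{m-1}\times H^{m-1}\quad\text{with}\quad\sgrad\cdot\bA=\sgrad\cdot\bB=0 . \]
Admissible data are just the points of $X_m$ with zero total charge.

\begin{lemma}\label{lem:data}
Let $m\geq1$. The map $u\mapsto U=(\phi,\bA,\dot\phi+iA_0\phi,\dot\bA)$ is a bijection from $\Adm_m$ onto $\{U\in X_m:\int\rho=0\}$. Both it and its inverse are restrictions of bounded polynomials. If $\|\phi\|_{H^m}$ is small enough, then
\[ \|U\|_{X_m}^2\simeq\En_m[\phi,\bA]\simeq\En_m[\phi,A]. \]
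\end{lemma}

\begin{proof}
The constraint \eqref{constraint} is the same equation as \eqref{gauss}. Together with $\int A_0=0$, it is equivalent to $\int\rho=0$ and $A_0=G\rho$. The inverse map is therefore given by $A_0=G\rho$ and $\dot\phi=\psi-iA_0\phi$. The product estimates \eqref{product} and \eqref{productlow} give
\begin{equation}\label{A0bound}
\|G\rho\|_{H^m}\la\|\phi\|_{H^m}\|\psi\|_{H^{m-1}},\qquad \|A_0\phi\|_{H^{m-1}}\la\|A_0\|_{H^m}\|\phi\|_{H^m},
\end{equation}
so both maps are bounded polynomials. It also follows that $\|\psi-\dot\phi\|_{H^{m-1}}\la\|\phi\|_{H^m}^2\|\psi\|_{H^{m-1}}$. For small $\|\phi\|_{H^m}$ we conclude that $\|A_0\|_{H^m}\la\|\psi\|_{H^{m-1}}\simeq\|\dot\phi\|_{H^{m-1}}$.
\end{proof}

\subsection{The Reduced System}

For any $U\in X_m$, of zero charge or not, we now \emph{define} $A_0=G\rho$ and consider
\begin{equation}\label{reduced}
\dot U=LU+N(U),\qquad
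LU=\begin{pmatrix}\psi\\ \bB\\ -\Lambda^2\phi\\ -\Lambda^2\bA\end{pmatrix},\qquad
N(U)=\begin{pmatrix}-iA_0\phi\\ 0\\ 2i\bA\cdot\sgrad\phi-|\bA|^2\phi-iA_0\psi\\ -\Proj\bJ\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:N}
For $m\geq2$, $N$ maps $X_m$ to $X_m$. If $\|U\|_{X_m},\|V\|_{X_m}\leq\kappa$, then
\[ \|N(U)-N(V)\|_{X_m}\la(\kappa+\kappa^2)\|U-V\|_{X_m}. \]
\end{lemma}

\begin{proof}
The factors $\phi$, $\bA$ and, by \eqref{A0bound}, $A_0$ lie in $H^m$, while $\psi$ and $\sgrad\phi$ lie in $H^{m-1}$. The first component of $N$ has only factors in $H^m$. Each term of the last two components has at most one factor $\psi$ or $\sgrad\phi$. By \eqref{product} and the boundedness of $\Proj$, the map $N$ is a bounded polynomial on $X_m$. All its terms have degree two or three, which gives the estimate.
\end{proof}

The right-hand side of \eqref{reduced} is thus continuous from $X_m$ to $X_{m-1}$. Hence a solution which is continuous in $X_m$ is $C^1$ in $X_{m-1}$, and this justifies each differentiation in time below.

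\begin{proposition}\label{prop:equiv}
Let $m\geq2$ and let $I'$ be an interval containing $\sigma$. The map $u\mapsto U$ identifies the $H^m$ solutions on $I'$ with the solutions $U\in C(I';X_m)$ of \eqref{reduced} for which $\int\rho(\sigma)=0$.
\end{proposition}

\begin{proof}
An $H^m$ solution has $\int\rho=0$ and $A_0=G\rho$ by Lemma \ref{lem:data}. Applying $\Proj$ to \eqref{ampere} removes the gradient, and we obtain \eqref{reduced}.

Conversely, let $U$ solve \eqref{reduced}. The gauge conditions hold by the definitions of $X_m$ and $G$. The first and third components say that $\psi=\D_0\phi$ and that \eqref{scalar} holds. Therefore
\[ \dot\rho=\Im\big(\overline{\D_0\phi}\,\psi+\bar\phi\,\D_0\psi\big)=\Im(\bar\phi\,\sD^2\phi)=\sgrad\cdot\bJ . \]
So $\int\rho$ stays equal to zero, which gives \eqref{gauss}. Moreover
\begin{equation}\label{gradA0dot}
\sgrad\dot A_0=\sgrad\, G\,\sgrad\cdot\bJ=\bJ-\Proj\bJ ,
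\end{equation}
which turns $\ddot\bA+\Lambda^2\bA=-\Proj\bJ$ into \eqref{ampere}.
\end{proof}

\section{Well-Posedness}\label{sec:wp}

Acting on the pairs $(\phi,\psi)$ and $(\bA,\bB)$,
\[ \e^{\tau L}=\begin{pmatrix}\cos\tau\Lambda&\Lambda^{-1}\sin\tau\Lambda\\-\Lambda\sin\tau\Lambda&\cos\tau\Lambda\end{pmatrix} \]
is a strongly continuous group of isometries of $X_m$. Differentiating $\e^{-\tau L}U$ shows that, for $U$ continuous in $X_m$, equation \eqref{reduced} is equivalent to
\begin{equation}\label{duhamel}
U(\tau)=\e^{(\tau-\sigma)L}U(\sigma)+\int_\sigma^\tau\e^{(\tau-s)L}N(U(s))\,\d s .
\end{equation}

\begin{proposition}\label{prop:wp}
For each $m\geq2$ there is a $\kappa>0$ such that data with $\|U(\sigma)\|_{X_m}\leq\kappa/2$, given at any $\sigma\in I$, have a unique development $U\in C(I;X_m)$ solving \eqref{reduced}. Any two such developments satisfy
\begin{equation}\label{twosided}
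\|U(\tau)-V(\tau)\|_{X_m}\leq2\|U(\tau')-V(\tau')\|_{X_m}\quad\text{for all }\tau,\tau'\in I .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:N}, choose $\kappa$ so that $N$ has Lipschitz constant at most $1/(2\pi)$ on the closed ball of radius $\kappa$ in $X_m$. Since $|I|=\pi$ and $N(0)=0$, the right-hand side of \eqref{duhamel} maps the closed ball of radius $\kappa$ in $C(I;X_m)$ to itself, and contracts distances by a factor $1/2$. Its fixed point is a solution. Uniqueness in all of $C(I;X_m)$ follows from \eqref{duhamel} and the linear Gr\"onwall inequality, because $N$ is Lipschitz on bounded sets.

Both $U$ and $V$ take values in the ball of radius $\kappa$, and they satisfy \eqref{duhamel} with $\tau'$ in place of $\sigma$. Subtracting,
\[ \sup_I\|U-V\|_{X_m}\leq\|U(\tau')-V(\tau')\|_{X_m}+\tfrac12\sup_I\|U-V\|_{X_m}.\qedhere \]
\end{proof}

\section{The Geometric Energy}\label{sec:energies}

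For $m=1$ we use the conservation argument of \cite{Tau18}, which we reproduce in the present variables.

\begin{lemma}\label{lem:conservation}
The energy \eqref{energy} of an $H^2$ solution is constant.
\end{lemma}

\begin{proof}
We have $\D_0\sD\phi=\sD\psi+i(\dot\bA-\sgrad A_0)\phi$, and $\langle f,\D_0f\rangle=\frac12\frac{\d}{\d\tau}\|f\|_{L^2}^2$ because $A_0$ is real. Using \eqref{scalar} with an integration by parts, then \eqref{reduced}, and then \eqref{gradA0dot}, we find
\begin{align*}
\tfrac12\tfrac{\d}{\d\tau}\big(\|\psi\|_{L^2}^2+\|\sD\phi\|_{L^2}^2+\|\phi\|_{L^2}^2\big)&=\langle\dot\bA-\sgrad A_0,\bJ\rangle,\\
\tfrac12\tfrac{\d}{\d\tau}\big(\|\dot\bA\|_{L^2}^2+\|\Lambda\bA\|_{L^2}^2\big)&=-\langle\dot\bA,\Proj\bJ\rangle=-\langle\dot\bA,\bJ\rangle,\\
\tfrac12\tfrac{\d}{\d\tau}\|\sgrad A_0\|_{L^2}^2&=\langle\sgrad A_0,\bJ-\Proj\bJ\rangle=\langle\sgrad A_0,\bJ\rangle .
\end{align*}
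The right-hand sides add up to zero.
\end{proof}

\begin{lemma}\label{lem:coercive}
If $u\in\Adm_1$ and either $\mathcal{E}$ or $\En_1[\phi,\bA]$ is small enough, then $\mathcal{E}\simeq\En_1[\phi,\bA]\simeq\En_1[\phi,A]$.
\end{lemma}

\begin{proof}
In either case $\|\bA\|_{H^1}$ is small. By \eqref{productlow}, $\|\sD\phi-\sgrad\phi\|_{L^2}\la\|\bA\|_{H^1}\|\phi\|_{H^1}$. Hence $\|\sD\phi\|_{L^2}^2+\|\phi\|_{L^2}^2\simeq\|\phi\|_{H^1}^2$, and $\mathcal{E}\simeq\|U\|_{X_1}^2+\|\sgrad A_0\|_{L^2}^2$. So in either case $\|\phi\|_{H^1}$ is small too, and Lemma \ref{lem:data} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:estimates}}\label{sec:proof1}

Let $m\geq2$. By Lemma \ref{lem:data}, $\|U(\sigma)\|_{X_m}\la\epsilon$ and $\int\rho(\sigma)=0$. For small $\epsilon$, Propositions \ref{prop:wp} and \ref{prop:equiv} give a unique $H^m$ solution on $I$. Taking $V=0$ in \eqref{twosided},
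\[ \tfrac12\|U(\sigma)\|_{X_m}\leq\|U(\tau)\|_{X_m}\leq2\|U(\sigma)\|_{X_m}\quad\text{for all }\tau\in I. \]
In particular $\|\phi(\tau)\|_{H^m}\la\epsilon$, so Lemma \ref{lem:data} applies at every time and converts this into \eqref{mainestimate}.

Let $m=1$. Lemma \ref{lem:coercive} at time $\sigma$ shows that $\mathcal{E}\simeq\En_1[\phi,A](\sigma)\la\epsilon^2$. As $\mathcal{E}$ is conserved, the same lemma gives $\mathcal{E}\simeq\En_1[\phi,A](\tau)$ at any other time. The last assertion of (ii) is Lemma \ref{lem:conservation}. \qed

\section{Proof of Theorem \ref{thm:scattering}}\label{sec:proof2}

Take $\epsilon$ as in the preceding proof, and for $\sigma,\tau\in I$ let $\mathcal{U}_{\tau,\sigma}:\Adm_{m,\epsilon}\to\Adm_m$ be the map $u(\sigma)\mapsto u(\tau)$. It fixes $0$. By \eqref{twosided} and Lemma \ref{lem:data}, it is Lipschitz with a constant $C\geq1$ independent of $\sigma$ and $\tau$. Set
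\[ \epsilon_1=\epsilon,\qquad\epsilon_0=\epsilon/C,\qquad\delta=\epsilon/C^2 . \]
Let $\mathfrak{T}^\pm_m$ be the restriction of $\mathcal{U}_{\pm\pi/2,0}$ to $\Adm_{m,\epsilon_0}$, and let $\mathscr{D}^\pm_m\subset\Adm_{m,\epsilon_1}$ be its image. By uniqueness, $\mathfrak{T}^\pm_m$ is inverted by the Lipschitz map $\mathcal{U}_{0,\pm\pi/2}$, and
\[ \mathscr{D}^\pm_m=\big\{u\in\Adm_{m,\epsilon_1}:\|\mathcal{U}_{0,\pm\pi/2}\,u\|_{\En_m}<\epsilon_0\big\}. \]
This set is open in $\Adm_m$ and contains $\Adm_{m,\delta}$. This proves (i), and (ii) follows by composition. \qed

\section{Proof of Theorem \ref{thm:decay}}\label{sec:proof3}

On $\Sigma$ we have $\Omega=H$ and $\dot\Omega=0$, so
\[ (\phi,\bA,\dot\phi,\dot\bA)=(H^{-1}\tilde\phi,\ \tilde\bA,\ H^{-2}\partial_\eta\tilde\phi,\ H^{-1}\partial_\eta\tilde\bA). \]
The rescaled data are therefore small. By Theorem \ref{thm:estimates} with $m=2$ and the embedding $H^2\subset C^0$, the fields $\phi$, $A_0$ and $|\bA|_{\mathfrak{s}_3}$ are bounded on $I\times\Sph$. Since $\tilde\phi=\Omega\phi$, $\tilde A_\eta=\Omega A_0$, $\tilde\bA=\bA$ and $\Omega\leq2H\e^{-H|\eta|}$, the first estimates follow. The length of $\tilde\bA$ in the physical spatial metric is $\Omega|\bA|_{\mathfrak{s}_3}$, and $|\d\eta/\d s|\geq1$ along any timelike curve with proper time $s$. So $\tilde\phi$ and the components of $\tilde A$ in a comoving orthonormal frame decay exponentially in proper time.

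In the static patch, let $t\to+\infty$ and put $q=\e^{-Ht}$; the case $t\to-\infty$ is symmetric. By \eqref{static},
\[ \frac\pi2-\tau=\arctan\frac{2q}{\sqrt F(1-q^2)},\qquad \zeta=\arctan\frac{2Hrq}{\sqrt F(1+q^2)} . \]
Near $q=0$, each of these is $q$ times a smooth function of $(q,r)$. As $\partial_t=-Hq\,\partial_q$, they and their first derivatives in $t$ and $r$ are $\mathcal{O}_r(q)$. Also
\begin{equation}\label{Omegaexp}
\Omega=H\sin(\pi/2-\tau)=2H\tilde\Phi_1+\mathcal{O}_r(q^2).
\end{equation}
The static estimates can now be read off from $\tilde\phi=\Omega\phi$ and
\[ \tilde A_t=A_0\,\partial_t\tau+A_\zeta\,\partial_t\zeta,\qquad \tilde A_r=A_0\,\partial_r\tau+A_\zeta\,\partial_r\zeta,\qquad |\tilde A|_{\mathfrak{s}_2}\leq\sin\zeta\,|\bA|_{\mathfrak{s}_3}=r\Omega|\bA|_{\mathfrak{s}_3}. \]

If $\En_3$ is small, then $\dot\phi$ and $\sgrad\phi$ lie in $C(I;H^2)$, so $\phi\in C^1(I\times\Sph)$. Let $p$ be the point $\zeta=0$ of $\scri^+$. Then
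\[ |\phi-\phi(p)|\la(\pi/2-\tau)+\zeta=\mathcal{O}_r(q). \]
Multiplying by \eqref{Omegaexp} gives the expansion of $\tilde\phi$, with $c=2H\phi(p)$. Finally,
\[ \tilde\Box\tilde\Phi_1=F^{-1}\partial_t^2\tilde\Phi_1-r^{-2}\partial_r(r^2F\partial_r\tilde\Phi_1)=\Big(\frac{H^2}{F}-3H^2-\frac{H^4r^2}{F}\Big)\tilde\Phi_1=-2H^2\tilde\Phi_1 , \]
which completes the proof. \qed

\appendix

\section{Analysis on \texorpdfstring{$\Sph$}{S3}}

\subsection{Divergence Free \texorpdfstring{$1$}{1}-Forms}\label{app:hodge}

The kernel of $\slap$ on functions consists of the constants, so by the spectral theorem $G:H^k\to H^{k+2}$ is bounded for every $k$. Hence $\Proj$ is bounded on every $H^k$. It fixes divergence free forms, annihilates gradients, and is an orthogonal projection in $L^2$. On the unit $3$-sphere the Weitzenb\"ock formula for $1$-forms reads $\d\d^*+\d^*\d=2-\slap=\Lambda^2$. It follows that $\Lambda$ commutes with $\Proj$, and that $\d^*\d\bA=\Lambda^2\bA$ when $\sgrad\cdot\bA=0$. The latter identity is the one used in \eqref{ampere}.

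\subsection{Products}

We use the Sobolev embeddings $H^1\subset L^4$ and $H^2\subset C^0$ on $\Sph$. The first gives, by H\"older's inequality and then by duality,
\begin{equation}\label{productlow}
\|fg\|_{L^2}\la\|f\|_{H^1}\|g\|_{H^1},\qquad\|fg\|_{H^{-1}}\la\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
For integers $m\geq2$ and $0\leq k\leq m$ we have
\begin{equation}\label{product}
\|fg\|_{H^k}\la\|f\|_{H^m}\|g\|_{H^k}.
\end{equation}
Indeed, by the Leibniz rule it suffices to bound $|\sgrad^af|\,|\sgrad^bg|$ in $L^2$ when $a+b\leq k$. If $a\leq m-2$, the first factor is bounded. If $a=m-1$, then $b\leq k-1$ and both factors are in $L^4$. If $a=m$, then $b=0$, $k=m$, and the second factor is bounded.

\end{document}
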